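\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Zpq}{\mathcal{Z}_k(\tfrac{p}{p-q})}

\begin{document}

\title[Rational blowdown graphs via Legendrian surgery]{Rational blowdown graphs of lens spaces via Legendrian surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhupal and Ozbagci arranged the minimal symplectic fillings of a lens space with its canonical contact structure in a graded, directed, rooted, connected graph whose edges are symplectic rational blowdowns along linear plumbing graphs. We give a short proof of their theorem that uses no Lefschetz fibrations or monodromy substitutions. The two fillings joined by an edge are obtained by attaching the same Weinstein handles, once to a minimal resolution and once to a rational homology ball. The argument also gives a closed formula for the plumbing graph of each edge, and recovers their bound on the rational blowdown depth.
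\end{abstract}

\maketitle

\section{Introduction}

Let $p>q\geq 1$ be coprime integers. The link of the cyclic quotient singularity $\frac1p(1,q)$ is the lens space $L(p,q)$, on which the complex tangencies form a contact structure $\xi_{can}$. By results of Lisca \cite{l} and of Bhupal and Ono \cite{bono}, the minimal symplectic fillings of $(L(p,q),\xi_{can})$ are parametrized, up to symplectic deformation, by a finite set $\Zpq$ of $k$-tuples. Here $k$ is the number of terms in the Hirzebruch-Jung expansion of $\frac{p}{p-q}$. A correspondence of Stevens \cite{s} turns these tuples into a set $\mathcal{T}^{p,q}(\mathcal{P}_{k+1})$ of triangulations of a convex $(k+1)$-gon $\mathcal{P}_{k+1}$ (see Section~\ref{sec: flips} for the definitions).

Bhupal and Ozbagci showed in \cite{bo} that all these fillings can be reached from the minimal resolution by symplectic rational blowdowns. In \cite{bo2} they refined this to the following theorem, of which we give a short proof.

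\begin{Thm}[Bhupal-Ozbagci]\label{thm: main}
For all coprime $p>q\geq 1$, there is a graded, directed, rooted, connected graph $\mathcal{G}^{p,q}_k$ with the following properties.
\begin{enumerate}
\item Its vertex set is $\mathcal{T}^{p,q}(\mathcal{P}_{k+1})$, the parameter set for the deformation classes of minimal symplectic fillings of $(L(p,q),\xi_{can})$.
\item Its root, the only vertex without incoming edges, is the initial triangulation, which represents the minimal resolution.
\item Every edge is given by a sequence of diagonal flips, and represents a symplectic rational blowdown along a linear plumbing graph.
\item The grading is the second Betti number of the filling, and along an edge it drops by the number of flips.
\end{enumerate}
\end{Thm}

\begin{Rem}
Our graph is exactly the one constructed in \cite{bo2}; see Remark~\ref{rem: same}. When $q^2\equiv 1 \pmod p$, a tuple and its reverse give diffeomorphic fillings. As in \cite{bo2}, both are kept as vertices.
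\end{Rem}

The proof in \cite{bo2} rests on the planar Lefschetz fibrations built on the fillings in \cite{bo}. It locates a subword in a monodromy factorization, recognizes the replacement of that subword as a rational blowdown by a result of \cite{bo}, and relies on the work of Gay and Mark \cite{gm} for the surgery to be symplectic. Related results have been obtained from the minimal model program \cite{cps} and, for Seifert manifolds, from curve configurations in rational surfaces \cite{cp}. The latter paper quotes \cite{bo} for lens spaces.

We use none of these results. In Lisca's handle description, attaching a $2$-handle raises one entry of a tuple by one. The filling with parameter $\bn$ is built by climbing from $\bn$ to the Hirzebruch-Jung expansion $\bb$ of $\frac{p}{p-q}$, and the steps may be taken in any order. Given an edge from $\bn$ to $\bn'$, we let both climbs pass through the entrywise maximum $\bc=\max(\bn,\bn')$. From $\bc$ onwards the handles are the same. The climb from $\bn'$ to $\bc$ turns out to be a single step, so it builds a rational homology ball, while the climb from $\bn$ to $\bc$ builds a minimal resolution. This is the rational blowdown.

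The single step also determines the plumbing graph, which is found in \cite{bo2} by an iteration.

\begin{Prop}\label{prop: weights}
Consider an edge from $\bn$ to $\bn'$ whose first flip is at the vertex $V_t$. Write $[n'_1,\ldots,n'_{t-1}]=s/\sigma$ in lowest terms, and let $0<h<s$ satisfy $h\equiv-\sigma \pmod s$. Then the weights of the plumbing graph of this edge are the negatives of the terms in the Hirzebruch-Jung expansion of $s^2/(sh-1)$.
\end{Prop}

Our proof that the graph is connected also yields the depth bound of \cite{bo2}.

\begin{Cor}\label{cor: depth}
The filling with parameter $\bn$ is obtained from the minimal resolution by at most $\operatorname{dpt}(\bn)=\#\{l \mid 1<l<k,\ n_l=1\}$ symplectic rational blowdowns along linear plumbing graphs.
\end{Cor}

Apart from standard facts about toric contact manifolds and Legendrian surgery, our only substantial input is the classification of the fillings, which is already needed to state Theorem~\ref{thm: main}. Several of the ideas have earlier sources. Contiguous flips and the peeling of triangles come from \cite{bo2}. Lisca \cite{l} showed that his handles can be attached along a Legendrian link, and descriptions by Legendrian torus knots appear in \cite{lm, er}. The shear in Lemma~\ref{lem: surgery} is the familiar effect of adding a node to an almost toric diagram, and our splitting is a handlebody version of Symington's picture of the rational blowdown \cite{sy}; see also \cite[Chapter 9]{e}.

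\section{Triangulations and contiguous flips}\label{sec: flips}

We write $[c_1,\ldots,c_k]=c_1-1/[c_2,\ldots,c_k]$, with $[c_k]=c_k$. Let $\bb=(b_1,\ldots,b_k)$ be the tuple with $\frac{p}{p-q}=[b_1,\ldots,b_k]$ and all $b_i\geq 2$. Tuples are compared entry by entry, $|\bc|$ is the sum of the entries of $\bc$, and $\be_1,\ldots,\be_k$ is the standard basis of $\Z^k$.

Label the vertices of $\mathcal{P}_{k+1}$ cyclically by $V_\star,V_1,\ldots,V_k$. A triangulation determines the tuple $\bn$ whose entry $n_i$ counts the triangles at $V_i$. By \cite{s}, this is a bijection onto the set $\mathcal{Z}_k$ of tuples for which $[n_1,\ldots,n_k]$ has positive denominators and equals zero. We use the same letter for a triangulation and its tuple. For $k=1$ the polygon is degenerate and $\mathcal{Z}_1=\{(0)\}$. In this notation,
$$\mathcal{T}^{p,q}(\mathcal{P}_{k+1})=\Zpq=\{\bn\in\mathcal{Z}_k \mid \bn\leq\bb\}.$$

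The {\em initial triangulation} $\bu_k=(1,2,\ldots,2,1)$, with $\bu_1=(0)$, is the one in which all $k-1$ triangles contain $V_\star$. It satisfies $\bu_k\leq\bb$. A triangle contributes $2$ to $|\bn|$ if it contains $V_\star$ and $3$ otherwise, so $\bu_k$ is the only triangulation with $|\bn|=2k-2$.

\begin{Def}
Suppose that a triangulation contains the triangles $V_\star V_iV_t$ and $V_\star V_tV_j$, where $i<t<j$. The {\em flip at $V_t$} replaces the diagonal $V_\star V_t$ by $V_iV_j$. A {\em path} is a nonempty sequence of such flips. It is {\em contiguous} if every flip after the first takes place at an endpoint of the diagonal created by the preceding flip.

The graph $\mathcal{G}^{p,q}_k$ has vertex set $\Zpq$, with an edge from $\bn$ to $\bn'$ whenever a contiguous path leads from $\bn$ to $\bn'$. The intermediate triangulations need not lie in $\Zpq$.
\end{Def}

The flip above adds $\be_i-\be_t+\be_j$ to $\bn$. In particular, it increases $|\bn|$ by one.

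\begin{Lem}\label{lem: max}
Suppose that a contiguous path from $\bn$ to $\bn'$ begins with a flip at $V_t$. Then
$$\max(\bn,\bn')=\bn'+\be_t=\bn+\bmm,$$
where $\bmm\geq 0$ has at least two nonzero entries, all at vertices which are joined to $V_\star$ by a side or a diagonal of $\bn$.
\end{Lem}

\begin{proof}
For $1\leq a\leq r$, let the $a$th flip take place at $V_{t_a}$ and create $V_{i_a}V_{j_a}$. Adding up the effects of the flips gives
$$\bmm:=\bn'+\be_t-\bn=\be_{i_r}+\be_{j_r}+\sum_{a=1}^{r-1}(\be_{i_a}+\be_{j_a}-\be_{t_{a+1}}).$$
By contiguity, the $a$th term of the sum is $\be_{i_a}$ or $\be_{j_a}$. Hence $\bmm\geq\be_{i_r}+\be_{j_r}$, and $\bmm$ is supported on the vertices $V_{i_a},V_{j_a}$. These are joined to $V_\star$ after the $a$th flip, and no flip creates a segment at $V_\star$. So they are joined to $V_\star$ in $\bn$, and none of them is $V_t$. Thus $m_t=0$, and $\bn+\bmm=\bn'+\be_t$ is the maximum of $\bn$ and $\bn'$.
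\end{proof}

\begin{Lem}\label{lem: incoming}
Every vertex $\bn'\neq\bu_k$ of $\mathcal{G}^{p,q}_k$ has an incoming edge from a vertex $\bn$ with $\operatorname{dpt}(\bn)<\operatorname{dpt}(\bn')$.
\end{Lem}

\begin{proof}
If a triangulation contains a triangle $V_\star V_iV_j$ whose side $V_iV_j$ is a diagonal, then it is the result of a flip creating $V_iV_j$. Every triangulation other than $\bu_k$ contains such a triangle, so some contiguous path ends at $\bn'$. Take a longest one. Say it starts at $\bn$, with a flip at $V_t$ between the triangles $V_\star V_iV_t$ and $V_\star V_tV_j$.

If $V_iV_t$ or $V_tV_j$ were a diagonal, we could prefix a flip creating it and obtain a longer contiguous path. So both are sides of the polygon, and $n_t=2\leq b_t$. For $l\neq t$, Lemma~\ref{lem: max} gives $n_l\leq n'_l\leq b_l$. Hence $\bn$ is a vertex of $\mathcal{G}^{p,q}_k$.

Finally, $n'_t=n_t-1=1$. Every interior $1$ of $\bn$ survives in $\bn'$, because it comes from a triangle $V_{l-1}V_lV_{l+1}$ not containing $V_\star$, which no flip alters.
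\end{proof}

\begin{Rem}\label{rem: same}
In \cite{bo2}, there is an edge from $\bn$ to $\bn'$ when there is exactly one path from $\bn$ to $\bn'$. This defines the same graph. If a path is not contiguous, then two consecutive flips take place in quadrilaterals with disjoint interiors, and exchanging them gives a second path. Conversely, all paths from $\bn$ to $\bn'$ create the same set of diagonals. Along a contiguous path each new diagonal separates the previous one from $V_\star$. A diagonal must bound a triangle at $V_\star$ when it is created, so the order of creation, and with it the path, is forced.
\end{Rem}

\section{Continued fractions and Legendrian surgery}\label{sec: surgery}

Given $\bc\in\Z^k$, define vectors $v_0,\ldots,v_{k+1}\in\Z^2$ by
\begin{equation}\label{eq: rec}
v_0=(1,0),\qquad v_1=(0,1),\qquad v_{i-1}+v_{i+1}=c_iv_i\quad(1\leq i\leq k).
\end{equation}
Then $\det(v_i,v_{i+1})=1$. If $v_{i+1}=(-\sigma,s)$, then $[c_1,\ldots,c_i]=s/\sigma$ whenever this continued fraction is defined. Raising $c_i$ by one leaves $v_0,\ldots,v_i$ unchanged and applies the shear
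$$S_i(w)=w+\det(v_i,w)\,v_i$$
to the later vectors, since $S_i(v_i)=v_i$ and $S_i(v_{i+1})=v_{i+1}+v_i$.

\begin{Def}
Choose a smooth curve $\gamma=(\gamma_1,\gamma_2)\colon[0,k+1]\to\R^2$ with $\det(\gamma,\gamma')>0$ and $\gamma(i)=v_i$, which turns through less than $\pi$ on each interval $[i,i+1]$. Then
$$\gamma_1(z)\,dx+\gamma_2(z)\,dy$$
is a contact form on $\R^2/\Z^2\times[0,k+1]$. Each torus $T_i=\{z=i\}$ is foliated by parallel Legendrian circles, which we call its {\em leaves}. Collapsing the leaves of $T_0$ and $T_{k+1}$ to points (a contact cut \cite{le}) gives a closed contact manifold $N(\bc)$.
\end{Def}

Multiplying $\gamma$ by a positive function, reparametrizing it, or applying an element of $SL_2(\Z)$ changes only the contact form or the coordinates. We use three standard descriptions of $N(\bc)$.

\smallskip

(A) {\em Smoothly, $N(\bc)$ is the surgery on a chain of unknots with framings $c_1,\ldots,c_k$. The leaves of $T_i$ are meridians of the $i$th unknot, and their contact framing is the zero framing.} Indeed, the surgered manifold is a stack of thickened tori, one for each unknot and fibred by its meridians. The meridian classes obey the recursion in \eqref{eq: rec}, with the two end classes collapsed. Both framings are given by a neighboring leaf. (The orientations can be compared on $\bc=(3)$, where both sides are $L(3,2)$ by (C).)

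\smallskip

(B) {\em If $\gamma$ sweeps out the upper half-plane, then $N(\bc)$ is the contact boundary of the standard Weinstein domain $S^1\times D^3\subset T^*S^1\times\CC$.} Indeed, this half-plane is the moment image of $T^*S^1\times\CC$. Integral shears fixing $(1,0)$ preserve it and are induced by Liouville automorphisms of $T^*S^1\times\CC$.

\smallskip

(C) {\em If $\gamma$ sweeps out the convex cone spanned by $(1,0)$ and $(q',p)$, where $q'\equiv q\pmod p$, then $N(\bc)=(L(p,q),\xi_{can})$.} Indeed, this cone is the moment image of the singularity $\frac1p(1,q)$, written in the basis $(p,0),(-q',1)$ of the lattice of invariant monomials. In particular $N(\bb)=(L(p,q),\xi_{can})$, since for $\bc=\bb$ the second coordinates of the $v_i$ increase and $v_{k+1}=(q-p,p)$.

\smallskip

A Weinstein $2$-handle is attached along a Legendrian knot, with framing one less than the contact framing, and changes the boundary by Legendrian surgery \cite{w}. This surgery has a well-known local description. If the contact form is $dx+z\,dy$ and the knot is $\{x=z=0\}$, then one cuts along the annulus $\{x=0\}$ and reglues by a right-handed Dehn twist supported near the knot (see \cite[Section 9]{a}). We write this regluing in coordinates, in the manner of \cite{fh}.

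\begin{Lem}\label{lem: surgery}
For $1\leq i\leq k$, Legendrian surgery on a leaf of $T_i$ turns $N(\bc)$ into $N(\bc+\be_i)$. Any finitely many other leaves of $T_1,\ldots,T_k$ are carried to leaves of the tori with the same indices.
\end{Lem}

\begin{proof}
Change coordinates and rescale so that $v_i=(1,0)$, $T_i=\{z=0\}$, and $\gamma(z)=(1,z)$ for $|z|\leq\varepsilon$. In this layer the contact form is $dx+z\,dy$, and we may take the leaf to be $\{x=z=0\}$. Let $f$ increase from $0$ to $1$, with $f'$ even and supported near $0$, and put
$$g(z)=1-\int_{-\varepsilon}^{z}\zeta f'(\zeta)\,d\zeta .$$
Then $g\geq1$, $g=1$ near $\pm\varepsilon$, and $g'+zf'=0$. The surgery replaces the identification $(x,y,z)\sim(x+1,y,z)$ in the layer by
$$(x,y,z)\sim(x+g(z),\,y+f(z),\,z).$$
Here $f$ supplies the Dehn twist, and $g$ makes the gluing preserve $dx+z\,dy$.

The substitution $x=g(z)\tilde x$, $y=\tilde y+f(z)\tilde x$ identifies the new layer with $\R^2/\Z^2\times[-\varepsilon,\varepsilon]$, and the contact form becomes
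$$(g+zf)\,d\tilde x+z\,d\tilde y .$$
The substitution is the identity near $z=-\varepsilon$ and is $x=\tilde x$, $y=\tilde y+\tilde x$ near $z=\varepsilon$. Extend it by these two formulas over the rest of the manifold. The surgered manifold is then described by the curve which equals $\gamma$ before the layer, $(g+zf,z)$ in the layer, and $(\gamma_1+\gamma_2,\gamma_2)=S_i\gamma$ after it.

This curve has the same second coordinate as $\gamma$, and passes through $v_0,\ldots,v_{i-1}$, $g(0)v_i$, $S_iv_{i+1},\ldots,S_iv_{k+1}$. It therefore defines $N(\bc+\be_i)$. The substitution preserves $z$, which gives the second assertion.
\end{proof}

If $\bn\in\mathcal{Z}_k$ and $n_l=1$, then peeling off the only triangle at $V_l$ leaves a triangulation $\overline{\bn}\in\mathcal{Z}_{k-1}$. Its tuple is obtained by deleting $n_l$ and lowering the adjacent entries by one.

\begin{Lem}\label{lem: peel}
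In this situation $N(\bn)=N(\overline{\bn})$, and the tori of $N(\overline{\bn})$ are the $T_i$ with $i\neq l$. For every $\bn\in\mathcal{Z}_k$, the curve $\gamma$ sweeps out the upper half-plane and ends at $v_{k+1}=(-1,0)$.
\end{Lem}

\begin{proof}
We have $v_l=v_{l-1}+v_{l+1}$, so $\det(v_{l-1},v_{l+1})=1$ and $\gamma$ turns through less than $\pi$ from $v_{l-1}$ to $v_{l+1}$. Eliminating $v_l$ from \eqref{eq: rec} gives the recursion for $\overline{\bn}$. Hence the same curve serves for both tuples, up to a shear fixing $(1,0)$ when $l=1$. Peeling off all triangles in turn leaves the tuple $(0)$, whose vectors are $(1,0),(0,1),(-1,0)$.
\end{proof}

\begin{Def}
For $\bmm\geq0$, let $X(\bc,\bmm)$ be the cobordism obtained by attaching Weinstein $2$-handles to $N(\bc)$ along $m_i$ leaves of $T_i$, for each $i$. The choice of leaves is immaterial, since all choices are Legendrian isotopic. For $\bn\in\mathcal{Z}_k$, Lemma~\ref{lem: peel} and (B) allow us to form the Weinstein domain
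$$W(\bn,\bmm)=S^1\times D^3\cup X(\bn,\bmm).$$
For $\bn\leq\bb$ we set $W_{p,q}(\bn)=W(\bn,\bb-\bn)$.
\end{Def}

Applying Lemma~\ref{lem: surgery} one handle at a time, we obtain
\begin{equation}\label{eq: split}
\begin{gathered}
\partial W(\bn,\bmm)=N(\bn+\bmm),\\
W(\bn,\bmm+\bmm')=W(\bn,\bmm)\cup X(\bn+\bmm,\bmm').
\end{gathered}
\end{equation}
By Lemma~\ref{lem: peel}, the second coordinate of $v_i$ is positive for $1\leq i\leq k$. It is the number of times a leaf of $T_i$ winds around $S^1\times D^3$. So for $\bmm\neq0$,
\begin{equation}\label{eq: betti}
b_1(W(\bn,\bmm))=0,\qquad b_2(W(\bn,\bmm))=|\bmm|-1.
\end{equation}

By \eqref{eq: split} and (C), $W_{p,q}(\bn)$ is an exact, hence minimal, filling of $(L(p,q),\xi_{can})$. By (A), its $2$-handles are attached along $b_i-n_i$ meridians of the $i$th unknot, with framing $-1$. This is Lisca's definition of the manifold $W_{p,q}(\bn)$, so the classification reads as follows.

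\begin{Thm}[Lisca \cite{l}, Bhupal-Ono \cite{bono}]\label{thm: class}
Every minimal symplectic filling of $(L(p,q),\xi_{can})$ is orientation-preserving diffeomorphic to $W_{p,q}(\bn)$ for some $\bn\in\Zpq$. The tuple $\bn$ is unique, up to reversal when $q^2\equiv1\pmod p$. Minimal fillings which are orientation-preserving diffeomorphic are symplectic deformation equivalent.
\end{Thm}

\section{Contiguous paths and rational blowdowns}\label{sec: proof}

The minimal resolution is a minimal filling of $(L(p,q),\xi_{can})$. It is a convex neighborhood of a linear chain of symplectic spheres of squares $-a_1,\ldots,-a_d$, where $\frac pq=[a_1,\ldots,a_d]$ and all $a_i\geq2$. Riemenschneider's point diagram \cite{r} gives $d=|\bb|-2k+1$.

When $(p,q)=(s^2,sh-1)$ with $0<h<s$ coprime, we denote this plumbing by $C_{s,h}$. Its boundary is also filled by a rational homology ball $B_{s,h}$, which is unique up to deformation by \cite[Lemma 1.6]{er} and Theorem~\ref{thm: class}. A {\em symplectic rational blowdown along a linear plumbing graph} removes a symplectically embedded $C_{s,h}$ and glues in a suitably scaled $B_{s,h}$ along the contact boundary \cite{fs, p, sy}. As in Theorem~\ref{thm: main}, fillings are considered up to deformation.

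\begin{Lem}\label{lem: resolution}
{\em (a)} The filling $W_{p,q}(\bu_k)$ is deformation equivalent to the minimal resolution.

{\em (b)} Let $\bn\in\mathcal{Z}_k$, and suppose that $\bmm\geq0$ has at least two nonzero entries, all at vertices joined to $V_\star$ in $\bn$. Then $W(\bn,\bmm)$ is deformation equivalent to the minimal resolution of a cyclic quotient singularity.
\end{Lem}

\begin{proof}
(a) By Theorem~\ref{thm: class}, the minimal resolution is deformation equivalent to some $W_{p,q}(\bn)$. By \eqref{eq: betti} we have $|\bb|-|\bn|-1=d$. Thus $|\bn|=2k-2$, and $\bn=\bu_k$.

(b) Let $m_i$ and $m_j$ be the first and last nonzero entries of $\bmm$. The triangles at $V_\star$ lying between $V_\star V_i$ and $V_\star V_j$ form a subpolygon with its initial triangulation $\bu_\ell$, and $\bmm$ is supported on the vertices of this subpolygon. Peel off all other triangles, one at a time. Each step deletes a torus which carries no handle, so Lemma~\ref{lem: peel} gives $W(\bn,\bmm)=W(\bu_\ell,\overline{\bmm})$, where $\overline{\bmm}$ is the restriction of $\bmm$. The first and last entries of $\overline{\bmm}$ are positive, so all entries of $\bu_\ell+\overline{\bmm}$ are at least $2$. Now apply (a) with $\bu_\ell+\overline{\bmm}$ in place of $\bb$.
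\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}, Proposition~\ref{prop: weights} and Corollary~\ref{cor: depth}]
Item (1) follows from the definition of the graph and Theorem~\ref{thm: class}. By \eqref{eq: betti} we have $b_2(W_{p,q}(\bn))=|\bb|-|\bn|-1$. Each flip increases $|\bn|$ by one, which proves (4).

No edge ends at $\bu_k$, since a flip creates a triangle not containing $V_\star$. By Lemma~\ref{lem: incoming}, every other vertex $\bn$ is reached from $\bu_k$ along at most $\operatorname{dpt}(\bn)$ edges. So the graph is connected with root $\bu_k$, and Lemma~\ref{lem: resolution}(a) gives (2). Corollary~\ref{cor: depth} will follow once (3) is proved.

For (3), consider an edge from $\bn$ to $\bn'$ whose first flip is at $V_t$. By Lemma~\ref{lem: max},
$$\bc:=\max(\bn,\bn')=\bn+\bmm=\bn'+\be_t .$$
Since $\bn,\bn'\leq\bb$, we have $\bc\leq\bb$. With $X=X(\bc,\bb-\bc)$, equation \eqref{eq: split} gives
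\begin{equation}\label{eq: edge}
W_{p,q}(\bn)=W(\bn,\bmm)\cup X,\qquad W_{p,q}(\bn')=W(\bn',\be_t)\cup X,
\end{equation}
where both unions are taken along the contact manifold $N(\bc)$.

We identify $N(\bc)$. The curve for $\bn'$ sweeps out the upper half-plane and passes through $v_t=(-\sigma,s)$, where $s>0$ and $s/\sigma=[n'_1,\ldots,n'_{t-1}]$ in lowest terms. The curve for $\bc$ follows it as far as $v_t$, and then turns through less than $\pi$ to end at
$$S_t(-1,0)=(-1,0)+s\,v_t=(-s\sigma-1,\ s^2).$$
This vector lies in the open upper half-plane, so the whole curve turns through less than $\pi$. By (C),
$$N(\bc)=(L(s^2,sh-1),\xi_{can}),\qquad h\equiv-\sigma \pmod s.$$

By Lemmas~\ref{lem: max} and~\ref{lem: resolution}(b), $W(\bn,\bmm)$ is deformation equivalent to the minimal resolution of a cyclic quotient singularity with this link. So $s\geq2$, and the resolution is $C_{s,h}$. The deformation extends over $W(\bn,\bmm)\cup X$. Indeed, Gray's theorem lets us keep the contact structure on $N(\bc)$ fixed, and we may then scale down the deformed piece and join it to $X$ by a collar from the symplectization. On the other hand, \eqref{eq: betti} shows that $W(\bn',\be_t)$ is a rational homology ball filling of $N(\bc)$, so it is $B_{s,h}$.

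Up to deformation, \eqref{eq: edge} therefore reads
$$W_{p,q}(\bn)=C_{s,h}\cup X,\qquad W_{p,q}(\bn')=B_{s,h}\cup X .$$
This proves (3) and Proposition~\ref{prop: weights}.
\end{proof}

\section{An example}

Let $(p,q)=(81,47)$, so that $\bb=(3,2,3,3,3)$. We compute two edges of $\mathcal{G}^{81,47}_5$.

The flips at $V_3,V_2,V_4$ form a contiguous path from $\bn=(1,2,2,2,1)$ to $\bn'=(3,2,1,3,2)$. Here $\bc=(3,2,2,3,2)$, so the common cobordism $X$ has two handles, on $T_3$ and $T_5$. From $[3,2]=5/2$ we get $(s,h)=(5,3)$. Since $25/14=[2,5,3]$, this edge blows down a chain with weights $-2,-5,-3$.

The flips at $V_4,V_3$ form a contiguous path from $\bn=(2,1,3,2,1)$ to $\bn'=(3,1,3,1,3)$. Here $\bc=(3,1,3,2,3)$ and $\bmm=(1,0,0,0,2)$. Peeling off the triangle at $V_2$ identifies $W(\bn,\bmm)$ with $W(\bu_4,(1,0,0,2))=W_{9,2}(\bu_4)$. Correspondingly, $[3,1,3]=3/2$ gives $(s,h)=(3,1)$, and the weights are $-5,-2$.

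Both answers agree with those of \cite[Example B]{bo2}.

\begin{thebibliography}{99}

\bibitem{a} R. Avdek, {\em Liouville hypersurfaces and connect sum cobordisms.} J. Symplectic Geom. 19 (2021), 865--957; arXiv:1204.3145.

\bibitem{bono} M. Bhupal and K. Ono, {\em Symplectic fillings of links of quotient surface singularities.} Nagoya Math. J. 207 (2012), 1--45.

\bibitem{bo} M. Bhupal and B. Ozbagci, {\em Symplectic fillings of lens spaces as Lefschetz fibrations.} J. Eur. Math. Soc. 18 (2016), 1515--1535.

\bibitem{bo2} M. Bhupal and B. Ozbagci, {\em Rational blowdown graphs for symplectic fillings of lens spaces.} Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 26 (2025), 469--516; arXiv:2209.03193.

\bibitem{cps} H. Choi, H. Park, and D. Shin, {\em Symplectic fillings of quotient surface singularities and minimal model program.} J. Korean Math. Soc. 58 (2021), 419--437.

\bibitem{cp} H. Choi and J. Park, {\em A topological characterization of symplectic fillings of Seifert $3$-manifolds.} arXiv:2207.12663.

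\bibitem{er} J. B. Etnyre and A. Roy, {\em Symplectic fillings and cobordisms of lens spaces.} Trans. Amer. Math. Soc. 374 (2021), 8813--8867; arXiv:2006.16687.

\bibitem{e} J. D. Evans, {\em Lectures on Lagrangian torus fibrations.} Cambridge University Press, 2023; arXiv:2110.08643.

\bibitem{fs} R. Fintushel and R. J. Stern, {\em Rational blowdowns of smooth $4$-manifolds.} J. Differential Geom. 46 (1997), 181--235.

\bibitem{fh} P. Foulon and B. Hasselblatt, {\em Contact Anosov flows on hyperbolic $3$-manifolds.} Geom. Topol. 17 (2013), 1225--1252.

\bibitem{gm} D. Gay and T. E. Mark, {\em Convex plumbings and Lefschetz fibrations.} J. Symplectic Geom. 11 (2013), 363--375.

\bibitem{lm} Y. Lekili and M. Maydanskiy, {\em The symplectic topology of some rational homology balls.} Comment. Math. Helv. 89 (2014), 571--596.

\bibitem{le} E. Lerman, {\em Contact cuts.} Israel J. Math. 124 (2001), 77--92.

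\bibitem{l} P. Lisca, {\em On symplectic fillings of lens spaces.} Trans. Amer. Math. Soc. 360 (2008), 765--799.

\bibitem{p} J. Park, {\em Seiberg-Witten invariants of generalised rational blow-downs.} Bull. Austral. Math. Soc. 56 (1997), 363--384.

\bibitem{r} O. Riemenschneider, {\em Deformationen von Quotientensingularit\"{a}ten (nach zyklischen Gruppen).} Math. Ann. 209 (1974), 211--248.

\bibitem{s} J. Stevens, {\em On the versal deformation of cyclic quotient singularities.} Singularity theory and its applications, Part I, Lecture Notes in Math. 1462, Springer, Berlin, 1991.

\bibitem{sy} M. Symington, {\em Generalized symplectic rational blowdowns.} Algebr. Geom. Topol. 1 (2001), 503--518.

\bibitem{w} A. Weinstein, {\em Contact surgery and symplectic handlebodies.} Hokkaido Math. J. 20 (1991), 241--251.

\end{thebibliography}

\end{document}
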